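\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Sum}{\operatorname{Sum}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ad}{\operatorname{ad}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Accessibility for Systems of Subspaces and Graded Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an indecomposable system of subspaces of a complex vector space of dimension at least two stays indecomposable after restricting it to a suitable hyperplane, or after factoring out a suitable line. More generally, this holds for subspace problems over a directed algebra, both over algebraically closed fields of characteristic zero and over large finite fields. The proof evaluates a trace functor in a convolution algebra of constructible functions. As an application, every indecomposable graded lattice over a graded order, and every indecomposable lattice over a B\"ackstr\"om order, can be built through indecomposable lattices by adding one lattice of rank one at a time. In particular, the ranks of these lattices have no gaps.
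\end{abstract}

\maketitle

\section*{Introduction}

A basic way of studying an indecomposable object is to build it from smaller indecomposable objects. Let $A$ be a finite dimensional algebra over an algebraically closed field. Bongartz proved that the lengths of the indecomposable $A$-modules have no gaps \cite{Bongartz}. Ringel \cite{Ringel} calls a module \emph{accessible} if it is simple, or if it is indecomposable and has an accessible submodule or factor module whose length is smaller by one. He records the problem whether all indecomposable modules are accessible, and he strengthens the theorem of Bongartz by showing that every length of an indecomposable module is also the length of an accessible one. For representation-finite and for tame concealed algebras all indecomposable modules are accessible, see \cite[Section 5.1]{Bongartz2}.

For lattices over an order, and for representations of partially ordered sets, the natural measure of size is the rank, and the natural subobjects are the pure ones. This leads to the following version of the problem.
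\\
\\
\textbf{Question.} \textit{Does every indecomposable object of rank $n\geq 2$ have a pure subobject or a pure factor object which is indecomposable of rank $n-1$?}
\\

We make two contributions to this question.
\begin{itemize}
\item We answer it affirmatively for systems of subspaces over a directed algebra, with no assumption on the representation type (Sections 2 and 3).
\item We deduce an affirmative answer for graded lattices over graded orders and for lattices over B\"ackstr\"om orders (Section 4).
\end{itemize}
Both results need a hypothesis on the ground field. We call a field $k$ \emph{admissible for $n$} if it is algebraically closed of characteristic zero, or if it is finite with more than $n!+1$ elements. We do not settle the question over other fields, nor for ungraded lattices over arbitrary orders. Remark \ref{limits} shows where the proof stops working.

Let $B$ be a finite dimensional $k$-algebra which is directed, that is, its quiver has no oriented cycles, and let $W$ be a finite dimensional right $B$-module. A \emph{system} $M$ consists of a finitely generated projective $B$-module $X$ and finitely many subspaces $V_j$ of $W\otimes_B X$. Its \emph{rank} is the number of indecomposable direct summands of $X$. A direct summand $U$ of $X$ gives two smaller systems. The \emph{restriction} $M|U$ is obtained by intersecting the $V_j$ with $W\otimes_B U$, and the \emph{contraction} $M/U$ is obtained by taking their images in $W\otimes_B(X/U)$. For $B=W=k$ a system is just a vector space with finitely many subspaces.
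\\
\\
\textbf{Theorem A} (Theorem \ref{main}). \textit{Let $M$ be an indecomposable system of rank $n\geq 2$ and let $k$ be admissible for $n$. Then $M$ has a restriction or a contraction which is indecomposable of rank $n-1$.}
\\

Systems can be viewed as modules over a finite dimensional algebra. However, one step in Theorem A may remove many composition factors of such a module, so the statement differs from accessibility of modules. Its closest relative in combinatorics is a theorem of Tutte: deleting or contracting a given element of a connected matroid gives a connected matroid in at least one of the two cases \cite{Tutte}. In our setting the choice matters. It can happen that only one of the two operations works (Example \ref{circuit}), and it can happen that a general choice fails for both (Example \ref{kronecker}).

The proof uses the convolution algebra of constructible functions, in which the functions supported on indecomposable objects form a Lie algebra. This technique is due to Schofield and Riedtmann \cite{Riedtmann}, and its counting version to Ringel \cite{RingelLie}. If Theorem A failed for $M$, then two conjugate elements of this Lie algebra would take the same value at $M$ (Proposition \ref{equal}). We construct such a pair from the trace of $M$ and show that the two values differ (Proposition \ref{values}).

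Our applications concern lattices. The definitions are recalled in Section 4.
\\
\\
\textbf{Theorem B} (Theorems \ref{graded} and \ref{back}). \textit{Let $L$ be an indecomposable graded lattice over a graded $k[t]$-order, or an indecomposable lattice over a B\"ackstr\"om order whose base ring has residue field $k$. Suppose that $L$ has rank $n\geq 2$ and that $k$ is admissible for $n$. Then there is a short exact sequence of (graded) lattices
\begin{align*}
0\longrightarrow L'\longrightarrow L\longrightarrow L''\longrightarrow 0
\end{align*}
in which one end term has rank one and the other is indecomposable.}
\\
\\
\textbf{Corollary C} (Corollary \ref{gaps}). \textit{In the situation of Theorem B there are indecomposable (graded) lattices of all ranks $1,\dots,n$.}
\\

For instance, these results apply to the graded maximal Cohen--Macaulay modules over every reduced quasi-homogeneous complex curve singularity.

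\section{Preliminaries}

Throughout, $k$ is either an algebraically closed field of characteristic zero or a finite field with $q$ elements. We put $\mathbb{Z}_k=\mathbb{Z}$ in the first case and $\mathbb{Z}_k=\mathbb{Z}/(q-1)$ in the second. Let $B$ be a finite dimensional $k$-algebra and $\proj B$ the category of finitely generated projective left $B$-modules. We assume that $B$ is \emph{directed}: there is no cycle
\begin{align*}
P_0\longrightarrow P_1\longrightarrow\dots\longrightarrow P_m=P_0,\qquad m\geq 1,
\end{align*}
of non-zero non-isomorphisms between indecomposable projective modules. Every semisimple algebra is directed. For $X\in\proj B$ let $\rk X$ be the length of $\tp X=X/\rad X$. It equals the number of indecomposable direct summands of $X$.

\subsection*{Systems of subspaces}

Fix a finite dimensional right $B$-module $W$ and a finite set $J$, and write $|X|=W\otimes_BX$. A \emph{system} is a pair $M=(X,(V_j)_{j\in J})$, where $X\in\proj B$ and the $V_j$ are $k$-subspaces of $|X|$. We put $\rk M=\rk X$. A morphism $(X,(V_j))\to(X',(V'_j))$ is a $B$-linear map $f\colon X\to X'$ with $|f|(V_j)\subseteq V'_j$ for all $j$. Systems form an additive category with finite dimensional morphism spaces in which idempotents split. Hence $M$ is indecomposable if and only if $\End M$ is local. For $|J|=1$ this is a subspace category in the sense of Nazarova and Roiter, see \cite{RingelBook}, with the structure maps required to be injective.

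Let $\Sum X$ be the set of those submodules of $X$ which are direct summands. For $U\in\Sum X$ we regard $|U|$ as a subspace of $|X|$. For $L\subseteq U$ in $\Sum X$ we define the \emph{minor}
\begin{align*}
M[U/L]=\Bigl(U/L,\ \bigl(((V_j\cap|U|)+|L|)/|L|\bigr)_{j\in J}\Bigr).
\end{align*}
The \emph{restriction} $M|U=M[U/0]$ and the \emph{contraction} $M/L=M[X/L]$ are special cases.

\begin{lem}\label{minor}
For $L\subseteq U$ in $\Sum X$ we have $(M|U)/L=M[U/L]=(M/L)|(U/L)$.
\end{lem}

\begin{proof}
The first equality is the definition. The second one is the modular law $(V_j\cap|U|)+|L|=(V_j+|L|)\cap|U|$.
\end{proof}

Choosing such a pair $L\subseteq U$ is the same as choosing $U\in\Sum X$ and $L\in\Sum U$. It is also the same as choosing $L\in\Sum X$ and $U/L\in\Sum(X/L)$.

\subsection*{Integration}

Let $k$ be algebraically closed of characteristic zero. For a constructible set $Z$ we denote by $\chi(Z)$ its Euler characteristic with compact support. A function $\varphi\colon Z\to\mathbb{Z}$ is \emph{constructible} if it takes finitely many values and has constructible fibres. Its integral is
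\begin{align*}
\int_Z\varphi=\sum_{m\in\mathbb{Z}}m\,\chi(\varphi^{-1}(m)).
\end{align*}
A map between constructible sets is \emph{constructible} if its graph is.

If $k$ is finite, all sets that we integrate over are finite. In this case all maps and functions are called constructible, and $\int_Z\varphi$ denotes the sum of the values of $\varphi\colon Z\to\mathbb{Z}_k$.

\begin{prop}\label{integral}
The following hold in $\mathbb{Z}_k$.
\begin{itemize}
\item[\rm (a)] Let $p\colon Z\to Z'$ and $\varphi\colon Z\to\mathbb{Z}_k$ be constructible. Then $z\mapsto\int_{p^{-1}(z)}\varphi$ is a constructible function on $Z'$, and its integral equals $\int_Z\varphi$.
\item[\rm (b)] The integral of the constant function $1$ over an affine space equals $1$.
\item[\rm (c)] Let $k^\times$ act on $Z$, freely outside the set $Z_0$ of fixed points. If $k$ is infinite, assume that $Z$ is a variety and the action is algebraic. Then $\int_Z\varphi=\int_{Z_0}\varphi$ for every invariant constructible function $\varphi$.
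\end{itemize}
\end{prop}

For finite $k$ these statements are immediate. In characteristic zero they are standard properties of the Euler characteristic, see \cite{Kennedy, Joyce} for (a) and (b), and \cite{BB} for (c).

If $k$ is algebraically closed, then $\Sum X$ is an open subset of the projective variety of submodules of $X$, so we can integrate over it.

\begin{lem}\label{binom}
Let $X\in\proj B$ have rank $n$. The integral of $1$ over the set of direct summands of rank $a$ equals $\binom{n}{a}$. In particular, if $X\neq0$, then
\begin{align*}
\int_{U\in\Sum X}(-1)^{\rk U}=0.
\end{align*}
\end{lem}

\begin{proof}
Send $U\in\Sum X$ to its image in $\tp X$. Since idempotents lift, every submodule of $\tp X$ occurs. If $X=U\oplus U'$, then the direct summands with the same image as $U$ are the graphs of the maps $U\to\rad U'$. Thus the fibres are affine spaces, and by Proposition \ref{integral} we may count the submodules of length $a$ in $\tp X$ instead.

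Let $n_1,\dots,n_s$ be the multiplicities of the simple modules in $\tp X$. The submodules with multiplicities $a_1,\dots,a_s$ form a product of Grassmannians, which contributes $\prod_i\binom{n_i}{a_i}$. For finite $k$ this holds because a Gaussian binomial coefficient in a power of $q$ is congruent to the ordinary one modulo $q-1$. Summing over $a_1+\dots+a_s=a$ gives $\binom na$.
\end{proof}

\section{The convolution algebra}

Let $\varphi$ be a function from the isomorphism classes of systems to $\mathbb{Z}_k$. We call it \emph{constructible} if for each $X\in\proj B$ it defines a constructible function on the set $\Gr(|X|)^J$ of all $J$-tuples of subspaces of $|X|$. Let $\mathcal{H}$ be the set of these functions.

\begin{rem}\label{construct}
For $\varphi\in\mathcal{H}$ and fixed $X$, the value $\varphi(M[U/L])$ is a constructible function of $((V_j),L,U)$. To see this for infinite $k$, note that $U/L$ has only finitely many possible isomorphism types $Y$. For each of them consider the tuples $((V_j),L,U,\theta,(V_j'))$ in which $\theta\colon X\to Y$ induces an isomorphism $U/L\to Y$ and $V'_j=|\theta|(V_j\cap|U|)$. The tuples for which $\varphi(Y,(V_j'))$ has a given value form a constructible set. By Chevalley's theorem, so does their projection to the first three entries.
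\end{rem}

For $\varphi,\psi\in\mathcal{H}$ and a system $M=(X,(V_j))$ we define
\begin{align*}
(\varphi*\psi)(M)=\int_{U\in\Sum X}\varphi(M|U)\,\psi(M/U).
\end{align*}
By Remark \ref{construct} and Proposition \ref{integral} (a) we have $\varphi*\psi\in\mathcal{H}$. The product is associative, since by Lemma \ref{minor} both bracketings of $\varphi*\psi*\xi$ take the value
\begin{align*}
\int_{L\subseteq U}\varphi(M|L)\,\psi(M[U/L])\,\xi(M/U)
\end{align*}
at $M$. Let $e_a$ be the characteristic function of the systems of rank $a$, and write $e=e_1$. Then $e_0$ is the unit of $\mathcal{H}$. Further, let $\zeta$ and $\mu$ be given by $\zeta(M)=1$ and $\mu(M)=(-1)^{\rk M}$. Lemma \ref{binom} yields $e*e_{a-1}=a\,e_a$, and therefore the first of the two identities
\begin{align*}
e^{*a}=a!\,e_a,\qquad \zeta*\mu=e_0.\tag{$\ast$}
\end{align*}
The second one is the last assertion of that lemma.

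A function $\varphi\in\mathcal{H}$ is \emph{primitive} if it vanishes on the zero system and on all decomposable systems. It is \emph{additive} if $\varphi(M_1\oplus M_2)=\varphi(M_1)+\varphi(M_2)$ for all $M_1,M_2$. We write $(\ad e)\varphi=e*\varphi-\varphi*e$, so that
\begin{align*}
((\ad e)\varphi)(M)=\int_{\rk L=1}\varphi(M/L)-\int_{\rk X/U=1}\varphi(M|U).\tag{$\ast\ast$}
\end{align*}
The next lemma is proved by the fixed point argument of \cite{Riedtmann}.

\begin{lem}\label{primitive}
\begin{itemize}
\item[\rm (a)] If $\tau$ is additive, then $\mu*\tau$ is primitive.
\item[\rm (b)] If $\varphi$ is primitive, then $(\ad e)\varphi$ is primitive.
\end{itemize}
\end{lem}

\begin{proof}
Both functions vanish on the zero system. Let $M=M_1\oplus M_2$ with underlying modules $X_1,X_2\neq0$. For $c\in k^\times$ the map $c\cdot 1_{X_1}\oplus1_{X_2}$ is an automorphism of $M$. This gives an action of $k^\times$ on $\Sum(X_1\oplus X_2)$ which preserves the isomorphism types of $M|U$ and $M/U$. If $U$ is fixed by one element $c\neq1$, then $U$ is the sum of its intersections with the two eigenspaces. So $U=U_1\oplus U_2$ with $U_i\in\Sum X_i$, and $U$ is fixed by all of $k^\times$. By Proposition \ref{integral} (c) it suffices to integrate over these $U$.

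(a) We obtain
\begin{align*}
(\mu*\tau)(M)=\int_{U_1}\int_{U_2}(-1)^{\rk U_1}(-1)^{\rk U_2}\bigl(\tau(M_1/U_1)+\tau(M_2/U_2)\bigr).
\end{align*}
By Lemma \ref{binom}, the first summand vanishes after integrating over $U_2$, and the second one after integrating over $U_1$.

(b) A fixed $L$ of rank one lies in $X_1$ or in $X_2$. If $L\subseteq X_1$, then $M/L=(M_1/L)\oplus M_2$, which is decomposable unless $L=X_1$. So these $L$ contribute $\varphi(M_2)$ to the first integral in $(\ast\ast)$ if $\rk X_1=1$, and zero otherwise. Likewise, a fixed $U$ with $\rk X/U=1$ contains $X_2$ or $X_1$. Those containing $X_2$ contribute $\varphi(M_2)$ to the second integral if $\rk X_1=1$, and zero otherwise. The two contributions cancel, and the same happens with the indices exchanged.
\end{proof}

We can now state what a failure of Theorem A would imply.

\begin{prop}\label{equal}
Let $M$ be a system of rank $n\geq2$ such that all its restrictions and contractions of rank $n-1$ are decomposable. Then every additive function $\tau\in\mathcal{H}$ satisfies
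\begin{align*}
(n-1)!\,\bigl((\tau*\mu)(M)-(\mu*\tau)(M)\bigr)=0.
\end{align*}
\end{prop}

\begin{proof}
Put $\gamma=\mu*\tau$ and
\begin{align*}
\gamma_a=\sum_{i+j=a}(-1)^j\,e_i*\gamma*e_j\qquad\text{for }a\geq0.
\end{align*}
By $(\ast)$ we have $\tau*\mu=\zeta*\gamma*\mu$. As $\gamma$ vanishes on the zero system, it follows that
\begin{align*}
(\tau*\mu)(M)=\gamma(M)+\sum_{a=1}^{n-1}\gamma_a(M).
\end{align*}
Left and right multiplication by $e$ commute. So the binomial theorem and $(\ast)$ give
\begin{align*}
(\ad e)^a\gamma=\sum_{i+j=a}(-1)^j\binom ai\,e^{*i}*\gamma*e^{*j}=a!\,\gamma_a.
\end{align*}
Let $a\geq1$. By Lemma \ref{primitive} the function $\varphi=(\ad e)^{a-1}\gamma$ is primitive. By the assumption on $M$, both integrands in $(\ast\ast)$ are then zero. Hence $a!\,\gamma_a(M)=0$, and the claim follows because $a!$ divides $(n-1)!$ for $a\leq n-1$.
\end{proof}

\section{The trace of an indecomposable system}

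In this section $M=(X,(V_j))$ is an indecomposable system of rank $n\geq2$ and $E=\End M$. We look for an additive function which violates the conclusion of Proposition \ref{equal}.

For a system $N$ with underlying module $Y$, the \emph{trace} of $M$ in $N$ is the submodule
\begin{align*}
tN=\sum_{f\colon M\to N}f(X)
\end{align*}
of $Y$. It defines a subfunctor of the forgetful functor $N\mapsto Y$, and so it commutes with direct sums. Let $\tau_M(N)$ be the length of the image of $tN$ in $\tp Y$. Then $\tau_M$ is additive. It is constructible by Chevalley's theorem, since $tN$ is a sum of at most $\dim_kY$ images, and being a morphism $M\to N$ is a constructible condition on $f$ and the subspaces of $N$.

The following lemma is the only place where we use that $B$ is directed.

\begin{lem}\label{hyperplane}
There are an indecomposable projective module $P$ and an epimorphism $p\colon X\to P$ with the following properties.
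\begin{itemize}
\item[\rm (a)] We have $pf=0$ for all $f\in\rad E$.
\item[\rm (b)] For each $U\in\Sum X$ the restriction of $p$ to $U$ is zero or surjective.
\end{itemize}
\end{lem}

\begin{proof}
As $B$ is directed, there is an indecomposable direct summand $P$ of $X$ such that every non-zero map from an indecomposable direct summand of $X$ to $P$ is an isomorphism. Then every non-zero map from a direct summand of $X$ to $P$ is surjective. The right $E$-module $\Hom_B(X,P)$ is non-zero and of finite length. Any non-zero element $p$ of its socle has the required properties.
\end{proof}

\begin{prop}\label{values}
\begin{itemize}
\item[\rm (a)] We have $(\mu*\tau_M)(M)=0$.
\item[\rm (b)] We have $(\tau_M*\mu)(M)=n-r$, where $r$ is the length of the image of $(\rad E)X$ in $\tp X$. Moreover $0\leq r<n$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The projection $X\to X/L$ is a morphism $M\to M/L$. Therefore $\tau_M(M/L)=n-\rk L$. By Lemma \ref{binom} we get
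\begin{align*}
(\mu*\tau_M)(M)=\sum_{a=0}^n(-1)^a\binom na(n-a)=n\sum_{a=0}^{n-1}(-1)^a\binom{n-1}{a}.
\end{align*}
This is zero because $n\geq2$.

(b) Choose $p\colon X\to P$ as in Lemma \ref{hyperplane} and let $H$ be its kernel. This is a direct summand of $X$ of rank $n-1$ which contains $(\rad E)X$. In particular $r<n$. For $U\in\Sum X$ let $\sigma(U)$ be the length of the image in $\tp X$ of
\begin{align*}
\sum_{f\in\rad E,\ f(X)\subseteq U}f(X).
\end{align*}
Then $\sigma(X)=r$ and $\sigma(U)=\sigma(U\cap H)$. Here $U\cap H$ is a direct summand of $U$ by Lemma \ref{hyperplane} (b), so it belongs to $\Sum X$ and to $\Sum H$.

The morphisms $M\to M|U$ are precisely the endomorphisms of $M$ with image in $U$. If $U\neq X$, they are not invertible, and so they lie in the radical of the local ring $E$. Since $\tp U$ embeds into $\tp X$, it follows that $\tau_M(M|U)=\sigma(U)$ for $U\neq X$. On the other hand $\tau_M(M|X)=n$. Thus $\sigma$ is constructible and
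\begin{align*}
(\tau_M*\mu)(M)=n-r+\int_{U\in\Sum X}(-1)^{n-\rk U}\sigma(U\cap H).
\end{align*}

We show that the integral vanishes on each fibre of $U\mapsto U\cap H$. Fix $U_0\in\Sum H$. By Lemma \ref{hyperplane} (b), the fibre over $U_0$ consists of $U_0$ itself and of those $U\supseteq U_0$ for which $U/U_0$ is a complement of $H/U_0$ in $X/U_0$. These complements form an affine space over $\Hom_B(P,H/U_0)$, and the corresponding $U$ have rank $\rk U_0+1$. By Proposition \ref{integral} (b), their contribution cancels that of $U_0$. The claim now follows from Proposition \ref{integral} (a).
\end{proof}

The cancellation in the last step is a form of Weisner's theorem on M\"obius functions \cite{Weisner}. Comparing the two values gives our main result.

\begin{thm}\label{main}
Let $M$ be an indecomposable system of rank $n\geq2$ and let $k$ be admissible for $n$. Then $M$ has a restriction or a contraction which is indecomposable of rank $n-1$.
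\end{thm}

\begin{proof}
Suppose not. Applying Proposition \ref{equal} to $\tau_M$ and using Proposition \ref{values}, we obtain $(n-1)!\,(n-r)=0$ in $\mathbb{Z}_k$. The integer $(n-1)!\,(n-r)$ lies between $1$ and $n!$. So it is non-zero in $\mathbb{Z}$, and also in $\mathbb{Z}/(q-1)$ if $q-1>n!$. This is a contradiction.
\end{proof}

A field which is admissible for $n$ is admissible for all smaller numbers, so the theorem can be iterated.

\begin{coro}
In the situation of Theorem \ref{main} there are indecomposable systems $M_1,\dots,M_n=M$ with $\rk M_i=i$ such that $M_{i}$ is a restriction or a contraction of $M_{i+1}$ for all $i<n$.
\end{coro}

The next two examples show that neither the operation nor the direct summand can be prescribed.

\begin{exa}\label{circuit}
Let $B=W=k$ and $n\geq3$. Let $M$ consist of $k^n$, the $n$ coordinate lines and the line spanned by $(1,\dots,1)$. Then $\End M=k$. A hyperplane contains at most $n-1$ of these lines, and they are linearly independent. So all restrictions of rank $n-1$ are decomposable. Passing to the annihilators in the dual space exchanges restrictions and contractions. This gives an indecomposable system for which all contractions of rank $n-1$ are decomposable.
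\end{exa}

\begin{exa}\label{kronecker}
Let $B=k=\mathbb{C}$, $W=k^2$ and $n\geq3$. Denote by $S_d$ the space of forms of degree $d$ in $x,y$. Let $M$ consist of $X=S_{n-1}$ and the single subspace
\begin{align*}
V=\{(xf,yf)\mid f\in S_{n-2}\}\subseteq X^2.
\end{align*}
This is the indecomposable preprojective Kronecker module of dimension vector $(n-1,n)$.

The contraction by the line spanned by $g\in S_{n-1}$ is the pencil $S_{n-2}\rightrightarrows S_{n-1}/kg$. Multiplication by a non-zero linear form $\ell$ has a one-dimensional kernel if $\ell$ divides $g$, and is bijective otherwise. By Kronecker's classification, the contraction is indecomposable if and only if $g$ is a power of a linear form.

The restriction to a hyperplane $U$ is preprojective, so it has $n-1-\dim(V\cap U^2)$ indecomposable summands. The dimension of $V\cap U^2$ is $n-2$ if $U=\ell S_{n-2}$ for a linear form $\ell$, and $n-3$ otherwise.

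Hence, for both operations, the successful choices form a rational normal curve in a projective space of dimension $n-1$.
\end{exa}

\section{Lattices over orders}

We apply Theorem \ref{main} to two classes of lattices. In both cases $B$ is semisimple and $W=B$. So $|X|=X$, and every submodule of $X$ is a direct summand.

We start with the graded case. Let $R=k[t]$ with $\deg t=d\geq1$. A \emph{graded $R$-order} is a $\mathbb{Z}$-graded $R$-algebra $\Lambda$ which is finitely generated and free over $R$, such that $k(t)\otimes_R\Lambda$ is semisimple. A \emph{graded lattice} is a graded $\Lambda$-module which is finitely generated and free over $R$. Morphisms preserve degrees.

The graded ring $Q=\Lambda[t^{-1}]$ is graded artinian, so its graded Jacobson radical is nilpotent. A nilpotent ideal of $Q$ spans a nilpotent ideal of $k(t)\otimes_R\Lambda$ and is therefore zero. Hence all graded $Q$-modules are semisimple. The \emph{rank} of a graded lattice $L$ is the length of the graded $Q$-module $L[t^{-1}]$.

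For example, let $\Lambda$ be a reduced, finitely generated, positively graded commutative algebra of Krull dimension one with $\Lambda_0=k$, and let $t$ be a homogeneous non-zero divisor of positive degree. Then the graded lattices are the graded maximal Cohen--Macaulay modules, and the rank is the sum of the ranks on the branches.

\begin{thm}\label{graded}
Let $L$ be an indecomposable graded lattice of rank $n\geq2$ and let $k$ be admissible for $n$. There is a short exact sequence $0\to L'\to L\to L''\to0$ of graded lattices in which one end term has rank one and the other is indecomposable.
\end{thm}

\begin{proof}
Let $B$ be the finite dimensional matrix algebra $(Q_{i-i'})_{0\leq i,i'<d}$. As $t$ is a central unit of degree $d$, the functor $Y\mapsto Y_0\oplus\dots\oplus Y_{d-1}$ is an equivalence from finitely generated graded $Q$-modules to finitely generated $B$-modules. In particular $B$ is semisimple. To a graded lattice $N$ we attach
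\begin{align*}
X(N)=\bigoplus_{i=0}^{d-1}N[t^{-1}]_i,\qquad V_j(N)=\bigoplus_{i=0}^{d-1}t^{-j}N_{i+jd}\quad(j\in\mathbb{Z}).
\end{align*}
The endomorphisms of $N$ are the graded endomorphisms of $N[t^{-1}]$ which preserve $N$. They correspond to the $B$-endomorphisms of $X(N)$ which preserve all $V_j(N)$.

A submodule $U$ of $X(L)$ corresponds to a graded submodule $Y$ of $L[t^{-1}]$. Both $L'=L\cap Y$ and $L''=L/L'$ are graded lattices, and
\begin{alignat*}{2}
X(L')&=U, &\qquad V_j(L')&=V_j(L)\cap U,\\
X(L'')&=X(L)/U, &\qquad V_j(L'')&=(V_j(L)+U)/U.
\end{alignat*}
Outside a finite set $J\subseteq\mathbb{Z}$ the subspace $V_j(L)$ is zero or the whole space, and then the same holds for $L'$ and $L''$. So the system $M=(X(L),(V_j(L))_{j\in J})$ has rank $n$ and satisfies
\begin{align*}
\End M\cong\End L,\qquad\End(M|U)\cong\End L',\qquad\End(M/U)\cong\End L''.
\end{align*}
The claim follows from Theorem \ref{main}.
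\end{proof}

Next, let $R$ be a complete discrete valuation ring with residue field $k$ and field of fractions $K$. An $R$-order $\Lambda$ in a semisimple $K$-algebra is a \emph{B\"ackstr\"om order} if it is contained in a hereditary order $\Gamma$ in the same algebra with $\rad\Lambda=\rad\Gamma$. The \emph{rank} of a $\Lambda$-lattice $L$ is the length of $K\otimes_RL$ over $K\otimes_R\Lambda$. The passage from lattices to systems in the following proof goes back to Green and Reiner \cite{Green} and to Ringel and Roggenkamp \cite{Roggenkamp}.

\begin{thm}\label{back}
Let $L$ be an indecomposable lattice of rank $n\geq2$ over a B\"ackstr\"om order and let $k$ be admissible for $n$. There is a short exact sequence $0\to L'\to L\to L''\to0$ of lattices in which one end term has rank one and the other is indecomposable.
\end{thm}

\begin{proof}
Put $I=\rad\Gamma$ and $B=\Gamma/I$. For a $\Lambda$-lattice $N$ the $\Gamma$-lattice $\Gamma N$ is projective, and $I\Gamma N=IN\subseteq N$. So we can form the system
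\begin{align*}
M(N)=(\Gamma N/IN,\ N/IN).
\end{align*}
An indecomposable $\Gamma$-lattice has rank one and a simple top. Hence $N$ and $M(N)$ have the same rank. The endomorphisms of $N$ are the endomorphisms of $\Gamma N$ which preserve $N$. As $\Gamma N$ is projective, they map onto $\End M(N)$. The kernel $\Hom_\Gamma(\Gamma N,IN)$ is an ideal of topologically nilpotent elements, so it lies in the radical of $\End N$. Thus $N$ is indecomposable if and only if $M(N)$ is.

Apply Theorem \ref{main} to $M(L)$ and let $U\subseteq\Gamma L/IL$ be the resulting submodule. By lifting an idempotent we find a direct summand $G$ of $\Gamma L$ with image $U$. Put $L'=L\cap G$ and $L''=L/L'$. These are lattices of ranks $\rk U$ and $n-\rk U$.

We have $\Gamma L''=\Gamma L/G$ and $M(L'')\cong M(L)/U$. So we are done if $M(L)/U$ is indecomposable of rank $n-1$. We are also done if $n=2$, since lattices of rank one are indecomposable.

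In the remaining case $M(L)|U$ is indecomposable of rank $n-1\geq2$. Since $IL\subseteq L$, this system is $(G/IG,L'/IG)$. The submodule generated by $L'/IG$ defines a direct summand of it, because $B$ is semisimple. This submodule is non-zero, as a system of rank at least two with zero subspace is decomposable. Hence it equals $G/IG$, and Nakayama's lemma gives $\Gamma L'=G$. Therefore $M(L')\cong M(L)|U$, and $L'$ is indecomposable.
\end{proof}

Induction on the rank gives the analogue of the theorem of Bongartz.

\begin{coro}\label{gaps}
In the situation of Theorem \ref{graded} or Theorem \ref{back} there are indecomposable (graded) lattices of all ranks $1,\dots,n$. They can be chosen as subquotients of $L$.
\end{coro}

We close by explaining the two restrictions in our results.

\begin{rem}\label{limits}
\begin{itemize}
\item[(i)] For an ungraded lattice over an arbitrary order, multiplication by a prime element of $R$ is a radical endomorphism of full rank. So the images of the radical endomorphisms do not lie in a proper pure sublattice, and Lemma \ref{hyperplane} has no direct counterpart.
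\item[(ii)] Over an algebraically closed field of positive characteristic, Proposition \ref{integral} (a) fails, as the Artin--Schreier covering of the affine line shows. The result for finite fields does not replace it, since the indecomposable system of rank $n-1$ which it provides may decompose over the algebraic closure.
\end{itemize}
\end{rem}

\end{document}
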